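\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Rat}{{\mathbb Q}}
\newcommand{\Zed}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}

\begin{document}

\title{Finite-type invariants and crossing changes for $2$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we extend the theory of Vassiliev, Birman and Lin to arbitrary knots $S^2 \to S^4$, and we compute it. With values in any abelian group, the finite-type invariants are exactly the polynomials in the coefficients of the Alexander polynomial, with $0$-cobordism invariants as scalars. Invariants of type zero cannot be avoided: no finite list of local moves unknots every $2$-knot, and the same holds in all higher dimensions. Lastly, every $2$-knot has a diagram with a single double curve. Thus a $2$-knot is determined up to mirror image by one of its projections to $\Real^3$, and every non-trivial $2$-knot has a diagram that no change of crossings will unknot.
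\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we give a theory of finite-type invariants for arbitrary $2$-knots, meaning smooth oriented $2$-spheres in $S^4$, and we find all of its invariants. The problem was raised by Budney \cite{Bud}. He constructs an invariant of $2$-knots modelled on the type-$2$ invariant of classical knots, and points out that beyond ribbon knots there is no counterpart of the work of Vassiliev \cite{V} and Birman--Lin \cite{BL} in which to place it. He also asks what a skein relation for $2$-knots should be, given that classical skein theory rests on the fact that crossing changes untie every knot. We address both matters.

Vassiliev's construction cannot be copied directly, because double points of maps $S^2 \to S^4$ are stable. What does occur in co-dimension one is an arc meeting a surface. Our arcs will be the cores of thin tubes in the knot.

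\begin{defn}\label{ftdef}
A {\bf $2$-link} $L$ is a disjoint union of oriented $2$-spheres in $S^4$. A {\bf cord} is an arc that meets $L$ only at its two endpoints. If $L$ has $m+1$ components, a {\bf tree of cords} is a set of $m$ disjoint cords whose union with $L$ is connected. Attaching a tube along each cord, compatibly with the orientations, gives a $2$-knot called a {\bf fusion} of $L$.

A {\bf singular $2$-knot} with $n$ nodes is a $2$-link with a tree of cords, except that the interiors of the cords now meet the link, non-tangentially, at $n$ points. At each node the cord can be pushed off the link in two ways, so we get $2^n$ fusions. An invariant of $2$-knots with values in an abelian group has {\bf type $\leq n$} if its alternating sum over these fusions vanishes for every singular $2$-knot with $n+1$ nodes.
\end{defn}

The link $L$ is arbitrary: its components may be knotted and linked. The two resolutions of a node agree outside a ball, in which a tube passes either over or under a sheet of the knot. We call this move a {\bf crossing change}.

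Two $2$-knots are {\bf $0$-cobordant} if they cobound a compact oriented $3$-manifold in $S^4 \times [0,1]$ on which the second coordinate is a Morse function, with distinct critical values, whose regular level sets are unions of spheres. This is Melvin's $0$-concordance \cite{Mel} without the requirement that the $3$-manifold be a product; see also \cite{Sun}.

Put $\Lambda = \Zed[t^{\pm 1}]$ and $z = t-1$. Let $\Delta_K \in \Lambda$ be the order of the first Alexander module of $K$, normalized by $\Delta_K(1)=1$ and $\Delta_K'(1)=0$. There are unique integers $e_k(K)$ such that
$$\Delta_K = \prod_{k \geq 2} (1-z^k)^{e_k(K)} \quad \text{in } \Zed[[z]].$$
They are additive under connect-sum, and $e_2, \ldots, e_n$ carry the same information as $\Delta_K$ modulo $z^{n+1}$.

\begin{thm}\label{mainthm}
An invariant $v$ of $2$-knots, with values in an abelian group $A$, has type $\leq n$ if and only if
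$$v = \sum_{2r_2 + 3r_3 + \cdots + n r_n \leq n} \binom{e_2}{r_2} \cdots \binom{e_n}{r_n}\, v_r,$$
where each $v_r$ is an $A$-valued $0$-cobordism invariant. The $v_r$ are determined by $v$.
\end{thm}

Thus two $2$-knots have the same finite-type invariants precisely when they are $0$-cobordant and have the same Alexander polynomial. Theorem \ref{ghthm} describes this equivalence geometrically, one order at a time.

Theorem \ref{mainthm} also bounds other possible theories. A {\bf local move} on $j$-dimensional links in $S^{j+2}$ is a pair $(T,T')$ of compact oriented $j$-manifolds, properly embedded in $D^{j+2}$, with the same boundary. It is applied by finding a ball that meets the link in $T$ and substituting $T'$, or the reverse. Suppose that one defines finite type using some other collection of local moves, performed in disjoint balls, and that the crossing change is among them. An invariant of type $\leq n$ in that sense has type $\leq n$ in ours. In particular no such theory separates $2$-knots. The Artin spin of a non-trivial knot with Alexander polynomial $1$ is a non-trivial ribbon knot with the finite-type invariants of the unknot.

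One might hope to remove the invariants of type zero by allowing a few more moves. This is impossible.

\begin{thm}\label{nogo}
Let $j \geq 2$, and fix a finite set of local moves. There are infinitely many knots $S^j \subset S^{j+2}$ such that no two are related by a sequence of these moves, and none is related to a trivial link. The intermediate stages may be arbitrary links of $j$-spheres.
\end{thm}

There is a second, non-local, kind of crossing change, due to Giller \cite{Gil}. One projects the knot to $\Real^3$ and exchanges `over' and `under' along entire double curves. Every classical knot diagram can be unknotted in this way. For $2$-knots this fails as badly as it could.

\begin{thm}\label{shadow}
Every $2$-knot $K$ is isotopic to an embedding $(p,h) : S^2 \to \Real^3 \times \Real$ where $p$ is a generic immersion with exactly one double curve. Every embedding of the form $(p,h')$ is isotopic to $K$ or to its mirror image.
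\end{thm}

For trivial links $L$, our crossing change is the move used by Habiro, Kanenobu and Shima \cite{HKS} to define finite-type invariants of ribbon $2$-knots. They showed that the Alexander coefficients have finite type, and Habiro and Shima \cite{HS} proved the converse for ribbon knots; see also \cite{BD, MY}. Those arguments use the triviality of $L$. We replace it by one identity coming from a slide of cords, Lemma \ref{threeterm}. The use of lower central series and augmentation ideals follows Stanford \cite{Sta} and Habiro \cite{Hab}. Kamada \cite{Kam} showed that a theory based on finger moves has only constant invariants.

On arbitrary $2$-knots the crossing change was studied by Ogasa, who calls it the ribbon-move. He showed that it preserves the Rochlin invariant and the Farber--Levine pairing \cite{Og1, Og2}. Our proof of Theorem \ref{nogo} shows that every local move preserves most of the finite module that carries this pairing. Ogasa also found projections of $j$-knots that are not projections of the unknot, for $j \geq 3$ \cite{Og3}, and Tanaka \cite{Tan} studied crossing changes on surface diagrams without triple points. We know of no earlier such projection for $j=2$. The proof of Theorem \ref{shadow} combines the Fox--Hatcher motion of a classical knot \cite{Fox, Hat} with the cancellation of branch points of Carter and Saito \cite{CS}.

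\section{The invariants}\label{invtsec}

Let $L = L_0 \cup \cdots \cup L_m$ be a $2$-link, with exterior $X_L$ and group $G = \pi_1 X_L$. Choose paths $p_a$ from the base point to $L_a$, and let $x_a \in G$ be the positive meridian at the end of $p_a$. For $g \in G$ write $(a,g,b)$ for the cord $\overline{p}_a \cdot g \cdot p_b$ from $L_a$ to $L_b$. We use three standard facts.

\begin{enumerate}
\item[(F1)] A fusion depends only on the homotopy classes of its cords, where the endpoints may move on $L$ and the interiors stay off $L$ \cite{Boy}. Every cord from $L_a$ to $L_b$ is homotopic to some $(a,g,b)$. Multiplying $g$ on the left by $x_a$, or on the right by $x_b$, does not change its class.
\item[(F2)] Attaching a tube along $(a,g,b)$ adds the relation $x_a = g x_b g^{-1}$ to $G$. Tubes can be attached one at a time. So by (F1), a cord affects the fusion only through its image in the quotient of $G$ by the relations of the other cords.
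\item[(F3)] The foot of one cord can be slid along the tube of another. Thus the pair $(a,g,b)$, $(a,h,c)$ can be replaced by $(a,g,b)$, $(b,g^{-1}h,c)$.
\end{enumerate}

A crossing change multiplies some $g$ by a conjugate of a meridian or its inverse. These elements generate $G$.

\begin{prop}\label{typezero}
Two $2$-knots are related by crossing changes if and only if they are $0$-cobordant. Hence the invariants of type zero are the $0$-cobordism invariants.
\end{prop}

\begin{proof}
By (F3), every fusion of $L$ comes from a tree of the form $\{(0,g_a,a) : 1 \leq a \leq m\}$. Crossing changes alter the $g_a$ arbitrarily, so all fusions of $L$ lie in one crossing-change class $[L]$. To the empty link we assign the class of the unknot.

Consider the level sets $L$ of a $0$-cobordism. A critical point of index $0$ adds a split unknotted sphere, which does not change $[L]$. A critical point of index $1$ attaches a tube along a cord. Since no torus appears, this cord joins different components. It is therefore part of a tree of cords, and again $[L]$ is unchanged. Indices $2$ and $3$ are the reverses of these.

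Conversely, knots that differ by a crossing change are fusions of a common link. Compressing the tubes of the first and then attaching those of the second traces out a $0$-cobordism.
\end{proof}

\subsection{A group-ring formulation.}

Let $P$ be a group, $I \subset \Zed P$ its augmentation ideal, and $P = \Gamma_1 P \supset \Gamma_2 P \supset \cdots$ its lower central series. A function from $P$ to an abelian group has {\bf degree $\leq n$} if its linear extension vanishes on $I^{n+1}$. We recall three elementary properties. One has $\Gamma_k P \subset 1 + I^k$. A function of degree $\leq 1$ that vanishes at the identity is a homomorphism. Degrees of ring-valued functions add under multiplication, because the diagonal sends $I^n$ into $\sum_i I^i \otimes I^{n-i}$.

Fix $L$, and a tree $\mathsf T$ with vertices $0, \ldots, m$ and oriented edges. For $g = (g_e) \in G^m$, indexed by the edges, let $K(g)$ be the fusion with one cord $(a,g_e,b)$ for each edge $e$ from $a$ to $b$.

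\begin{lem}\label{criterion}
An invariant $v$ has type $\leq n$ if and only if, for all $L$ and $\mathsf T$, the function $g \mapsto v(K(g))$ on $G^m$ has degree $\leq n$.
\end{lem}

\begin{proof}
For a cord with $r$ nodes, the alternating sum of its resolutions is an element
$$\pm\, g_0 (u_1 - 1) g_1 \cdots (u_r - 1) g_r \in \Zed G,$$
where $g_i \in G$ and each $u_i$ is a conjugate of a meridian. Every such element occurs. So the alternating sums for trees with $n+1$ nodes are the products of such elements, one from each factor of $G^m$, with $n+1$ terms $u_i - 1$ in total. The conjugates of meridians generate $G$, so these products span $I^{n+1} \subset \Zed[G^m]$.
\end{proof}

\subsection{The Alexander polynomial of a fusion.}

Let $\epsilon : G \to \Zed$ send every meridian to $1$. We use $t^\epsilon$ to take homology with coefficients in $\Lambda$, and write $A(L) = H_1(X_L;\Lambda)$ for the abelianization of $\ker \epsilon$. The map $d : G \to A(L)$ given by $d(g) = [g x_0^{-\epsilon(g)}]$ satisfies
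$$d(gh) = d(g) + t^{\epsilon(g)} d(h).$$
Put $y_a = d(x_a)$, so that $y_0 = 0$.

Alexander duality gives $H_2(X_L;\Zed)=0$. By the Wang sequence, $z$ is injective on $A(L)$, and $A(L)/zA(L)$ is free abelian on $y_1, \ldots, y_m$. Hence $\widehat{A} = A(L) \otimes_\Lambda \Zed[[z]]$ is a free $\Zed[[z]]$-module on $y_1, \ldots, y_m$. These elements are then also a basis of $A(L) \otimes_\Lambda \Rat(t)$.

By (F2), the Alexander module of $K(g)$ is the quotient of $A(L)$ by the $m$ elements
\begin{equation}\label{relator}
d(g_e x_b g_e^{-1} x_a^{-1}) = t^{\epsilon(g_e)} y_b - y_a - z\, d(g_e).
\end{equation}
Let $\delta(g)$ be their determinant in the basis $y_1, \ldots, y_m$. Modulo $z$ it is the determinant of the reduced incidence matrix of $\mathsf T$, which is $\pm 1$. We order the edges so that $\delta(g) \equiv 1 \pmod z$. Note that $\delta(1)=1$. Let $\lambda(g)$ be the coefficient of $z$ in $\delta(g)$.

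\begin{lem}\label{detformula}
$\Delta_{K(g)} = \Delta_{K(1)} \cdot t^{-\lambda(g)} \delta(g)$.
\end{lem}

\begin{proof}
Localize at a height one prime of $\Lambda$. Then $A(L)$ becomes the sum of a torsion module and a free module of rank $m$. The length of its quotient by the elements (\ref{relator}) is the length of the torsion module plus the valuation of their determinant in a basis of the free module. This determinant differs from $\delta(g)$ by a factor independent of $g$. Hence $\Delta_{K(g)}/\Delta_{K(1)}$ and $\delta(g)$ have the same valuation at every such prime, and so they differ by a unit $\pm t^i$. The normalization of $\Delta$ determines the unit.
\end{proof}

\begin{prop}\label{ekprop}
The invariant $\binom{e_2}{r_2} \cdots \binom{e_n}{r_n}$ has type $\leq 2r_2 + \cdots + n r_n$.
\end{prop}

\begin{proof}
Call a function $G^m \to \Zed[[z]]$ {\it filtered} if, for every $k$, its coefficient of $z^k$ has degree $\leq k$. Equivalently, it sends $I^k$ into $z^k \Zed[[z]]$ for every $k$. Sums and products of filtered functions are filtered. So is $t^\chi$ for any homomorphism $\chi : G^m \to \Zed$.

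Extend $d$ and $t^\epsilon$ linearly to $\Zed G$. If $w$ is in the augmentation ideal then $d(uw) = t^\epsilon(u)\, d(w)$. So $d$ sends the $k$-th power of this ideal into $z^{k-1}\widehat{A}$, and the coordinates of $z\,d(g_e)$ are filtered. By (\ref{relator}), $\delta$ is filtered. In particular $\lambda$ has degree $\leq 1$, and so is a homomorphism. By Lemma \ref{detformula}, $g \mapsto \Delta_{K(g)}$ is filtered.

It follows that the coefficient of $z^k$ in $\log \Delta_{K(g)}$ has degree $\leq k$. This coefficient is $-\sum_{i \mid k} (i/k)\, e_i$, so by induction $e_k$ has degree $\leq k$. Degrees add under products, and the degree of an integer-valued function can be computed over $\Rat$. Now apply Lemma \ref{criterion}.
\end{proof}

For a word $g$ in $x_0$ and $x_1$, let $R(g)$ be the fusion of the trivial $2$-component link along $(0,g,1)$. Then $R(1)$ is the unknot. Write $[g,h] = ghg^{-1}h^{-1}$, define $c_1 = x_1$ and $c_k = [x_0, c_{k-1}]$, and for $k \geq 2$ and $e \in \Zed$ put
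$$W_{k,e} = R(c_k^e).$$
For $e=1$ these are the familiar `wheels'. Since $d([x_0,g]) = z\,d(g)$, we have $d(c_k^e) = e z^{k-1} y_1$. Lemma \ref{detformula} gives
\begin{equation}\label{wheel}
\Delta_{W_{k,e}} = 1 - e z^k .
\end{equation}

\section{Computing the finite-type invariants of $2$-knots}\label{compsec}

Let $\sim_k$ be the equivalence relation on $2$-knots generated by the following move. Present the knot as a fusion of a link with group $G$, and multiply the class of one cord by an element of $\Gamma_k G$. This relation is compatible with connect-sum. By Proposition \ref{typezero}, $\sim_1$ is $0$-cobordism. By Lemma \ref{criterion}, invariants of type $\leq k-1$ are constant on $\sim_k$-classes.

We can attach the tubes that are not being changed first. So each generating move replaces $K(1)$ by $K(g)$, where $L = L_0 \cup L_1$ has two components, $K(g)$ is the fusion along $(0,g,1)$, and $g \in \Gamma_k G$. Here the paths $p_0$ and $p_1$ are chosen to run along the original cord.

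Write $F_r$ for the free group on $x_0, \ldots, x_{r-1}$. We will use repeatedly that the value of a word in $\Gamma_k F_r$, modulo $\Gamma_{k+1}$, depends only on the values of its letters modulo $\Gamma_2$. Since $x_0$ and $x_1$ generate $H_1(G)$, every element of $\Gamma_k G$ is congruent modulo $\Gamma_{k+1}G$ to a word in $\Gamma_k F_2$.

\begin{lem}\label{threeterm}
Let $L$ be any $2$-component link, let $k \geq 2$, and let $h \in \Gamma_k F_3$. Then
$$K\big(h(x_0,x_1,x_0)\big) \ \sim_{k+1} \ K\big(h(x_0,x_1,x_1)\big) \ \# \ R\big(h(x_0,x_0,x_1)^{-1}\big).$$
\end{lem}

\begin{proof}
Push fingers of $L_0$ and $L_1$ back along $p_0$ and $p_1$. We may then assume that a ball $B$ about the base point meets $L$ in two standard discs and contains $p_0$ and $p_1$. Add a small split unknotted sphere $L_2 \subset B$, with meridian $x_2$. Let $J$ be the fusion of $L \cup L_2$ along the cords $(0,h,1)$ and $(0,1,2)$.

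Attach the second tube first. This recovers $L$ and sets $x_2 = x_0$. So $J = K(h(x_0,x_1,x_0))$.

On the other hand, (F3) says that $J$ is also the fusion along
$$(0,h,1) \quad \text{and} \quad (1,h^{-1},2).$$
Once the second of these tubes is attached, $x_2$ is conjugate to $x_1$. In the resulting link group, $h \equiv h(x_0,x_1,x_1)$ modulo $\Gamma_{k+1}$. So up to $\sim_{k+1}$ we may replace the first cord by $(0, h(x_0,x_1,x_1), 1)$. Once this new first tube is attached instead, $x_0$ is conjugate to $x_1$. By the same reasoning we may replace the second cord by $(1, h(x_1,x_1,x_2)^{-1}, 2)$.

The first cord is now a word in $x_0, x_1$, and the second is a word in $x_1, x_2$. So the second cord and $L_2$ can be placed in a smaller ball which meets $L_1$ in a standard disc, and misses both $L_0$ and the first cord. This exhibits the fusion as the stated connect-sum.
\end{proof}

\begin{lem}\label{graded}
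If $K \sim_1 K'$ then $K \sim_2 K'$. If $k \geq 2$ and $K \sim_k K'$, then $K' \sim_{k+1} K \# W_{k,e}$ for some $e \in \Zed$.
\end{lem}

\begin{proof}
Every $g \in G$ is congruent modulo $\Gamma_2 G$ to some $x_0^a x_1^b$, and $K(x_0^a x_1^b) = K(1)$ by (F1). This proves the first claim.

Let $k \geq 2$ and $g \in \Gamma_k F_2$. Apply Lemma \ref{threeterm} to $h = g(x_2,x_1)$. Since $g(x_1,x_1)=1$, we get $K(g) \sim_{k+1} K(1) \# R(g(x_1,x_0)^{-1})$. When $L$ is trivial this reads $R(g) \sim_{k+1} R(g(x_1,x_0)^{-1})$. So for every $L$,
\begin{equation}\label{localize}
K(g) \ \sim_{k+1} \ K(1) \# R(g).
\end{equation}

Next let $g, g' \in \Gamma_k F_2$. Apply (\ref{localize}) to the trivial link, with the path $p_1$ replaced by $g' \cdot p_1$. This conjugates the meridian $x_1$, which does not affect $g$ modulo $\Gamma_{k+1}$. We obtain
\begin{equation}\label{additive}
R(gg') \ \sim_{k+1} \ R(g) \# R(g').
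\end{equation}

The group $F_2$ is free on $x_0$ and $y = x_1 x_0^{-1}$. So $\Gamma_k F_2/\Gamma_{k+1}F_2$ is generated by the commutators $g = [w_1,[w_2, \cdots [w_{k-1},w_k] \cdots ]]$ with each $w_i \in \{x_0, y\}$. If $y$ occurs at most once, then $g$ is congruent to $1$ or $c_k^{\pm 1}$.

Suppose that $y$ occurs at least twice. Form $h \in \Gamma_k F_3$ from $g$ by replacing one occurrence of $y$ with $x_1x_0^{-1}$ and all the others with $x_2x_0^{-1}$. Then
$$h(x_0,x_1,x_0) = 1, \qquad h(x_0,x_0,x_1) = 1, \qquad h(x_0,x_1,x_1) = g.$$
Lemma \ref{threeterm}, for the trivial link, says that $R(g)$ is $\sim_{k+1}$-equivalent to the unknot.

By (\ref{additive}), every $R(g)$ with $g \in \Gamma_k F_2$ is therefore $\sim_{k+1}$-equivalent to some $W_{k,e}$, and $W_{k,e} \# W_{k,e'} \sim_{k+1} W_{k,e+e'}$. Apply (\ref{localize}) to each move in a sequence from $K$ to $K'$.
\end{proof}

\begin{thm}\label{ghthm}
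For $2$-knots $K$ and $K'$, and $n \geq 0$, the following are equivalent.
\begin{enumerate}
\item Every invariant of type $\leq n$ has the same value on $K$ and $K'$.
\item $K$ and $K'$ are $0$-cobordant, and $\Delta_K \equiv \Delta_{K'} \pmod{z^{n+1}}$.
\item $K \sim_{n+1} K'$.
\end{enumerate}
\end{thm}

\begin{proof}
We have seen that (3) implies (1). Propositions \ref{typezero} and \ref{ekprop} show that (1) implies (2).

Assume (2). Then $K \sim_1 K'$, and so $K \sim_2 K'$ by Lemma \ref{graded}. Suppose that $K \sim_k K'$, where $2 \leq k \leq n$. Lemma \ref{graded} gives $K' \sim_{k+1} K \# W_{k,e}$. Since $e_k$ has type $\leq k$, equation (\ref{wheel}) gives $e_k(K') = e_k(K) + e$. Hence $e=0$ and $K \sim_{k+1} K'$. By induction we reach (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
All resolutions of a singular $2$-knot are $0$-cobordant. So by Proposition \ref{ekprop}, every invariant of the stated form has type $\leq n$.

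Conversely, let $v$ have type $\leq n$. For $n \leq 1$ the claim is immediate from Theorem \ref{ghthm}, so let $n \geq 2$ and fix a $0$-cobordism class. Connect-sum with $W_{k,e}$ preserves this class, adds $e$ to $e_k$, and fixes $e_i$ for $i<k$. So $(e_2, \ldots, e_n)$ takes every value in $\Zed^{n-1}$ on the class. By Theorem \ref{ghthm}, there is a unique $f : \Zed^{n-1} \to A$ with $v = f(e_2, \ldots, e_n)$ on the class.

Let $\nabla_k$ be the forward difference operator in the variable $e_k$. By (\ref{wheel}), connect-sum with $W_{k,1}$ adds $1$ to $e_k$ and fixes every other $e_i$. Hence the value of $\nabla_{k_1} \cdots \nabla_{k_s} f$ at $(e_2(K), \ldots, e_n(K))$ is the alternating sum of $v$ over the knots
$$K \# W_{k_1,\sigma_1} \# \cdots \# W_{k_s,\sigma_s}, \qquad \sigma_i \in \{0,1\}.$$
These are the fusions of $L_0 = K$ with $s$ split unknotted spheres, along the cords $(0, c_{k_i}(x_0,x_i)^{\sigma_i}, i)$. The alternating sum is the value of $v$ on the element
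$$\prod_i \big(c_{k_i}(x_0,x_i) - 1\big) \in I^{k_1 + \cdots + k_s} \subset \Zed[G^s].$$
By Lemma \ref{criterion} it vanishes when $k_1 + \cdots + k_s > n$. Newton's interpolation formula now gives the stated expansion. Its coefficients are necessarily $v_r = (\nabla_2^{r_2} \cdots \nabla_n^{r_n} f)(0)$.
\end{proof}

\section{Local moves}\label{movesec}

In this section $L$ is a link of oriented $j$-spheres in $S^{j+2}$, with $j \geq 2$. As before, homology with coefficients in $\Lambda$ is taken by sending each meridian to $t$, and $A(L) = H_1(X_L;\Lambda)$. We again have $H_2(X_L;\Zed)=0$. By the Wang sequence, $z$ acts surjectively on the finitely generated module $H_2(X_L;\Lambda)$. So this is a torsion module.

Let $\mm \subset \Lambda$ be a maximal ideal. For a finitely generated module $M$, write $M(\mm)$ for the submodule of elements killed by some power of $\mm$. It is finite, and is unchanged by localizing $M$ at $\mm$.

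\begin{prop}\label{generic}
For each local move $(T,T')$ there is a non-zero $f \in \Lambda$ with the following property. If two links $L$ and $L'$ of $j$-spheres differ by the move, then $A(L)(\mm) \cong A(L')(\mm)$ for every maximal ideal $\mm$ not containing $f$.
\end{prop}

\begin{proof}
Let $X_T$ and $X_{T'}$ be the exteriors of $T$ and $T'$ in $D^{j+2}$, and let $Y$ be their common intersection with $\partial D^{j+2}$. The first homology of each exterior is generated by meridians. So the modules
$$H_i(X_T,Y;\Lambda) \quad \text{and} \quad H_i(X_{T'},Y;\Lambda), \qquad i = 1,2,$$
depend only on the move. A finitely generated module over a Noetherian domain becomes free after one non-zero element is inverted. Choose an $f$ that does this for all four modules.

Let $X$ be the part of $X_L$ outside the ball. It is also the part of $X_{L'}$ outside the ball, with the same coefficient system. Localize all modules at a maximal ideal $\mm$ not containing $f$. By excision, the sequence of the pair $(X_L,X)$ is
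$$H_2(X_L;\Lambda) \to E_2 \to H_1(X;\Lambda) \to A(L) \to E_1,$$
where $E_i = H_i(X_T,Y;\Lambda)$ is free. The first map is zero, since its domain is torsion. Put $M = H_1(X;\Lambda)$. Then $E_2 \subset M$, and $M/E_2$ is a submodule of $A(L)$ with torsion-free quotient. Therefore $A(L)(\mm) = (M/E_2)(\mm)$.

The map $M(\mm) \to (M/E_2)(\mm)$ is injective, because $E_2$ is torsion-free. The ring $\Lambda_\mm$ is regular of dimension two, so $\mathrm{Ext}^1(N,\Lambda_\mm)=0$ for every module $N$ of finite length. Thus the extension of $(M/E_2)(\mm)$ by $E_2$ splits, and the map is also surjective.

We conclude that $A(L)(\mm) \cong H_1(X;\Lambda)(\mm)$. The same argument applies to $L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Let $f$ be the product of the elements that Proposition \ref{generic} assigns to the given moves. For every large prime $p$ there is an $\omega \in \mathbb F_p \setminus \{0,1\}$ with $f(\omega) \neq 0$. Put $\mm = (p, t-\omega)$. Then $A(L)(\mm)$ is unchanged by all the moves.

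Choose an integer $q \geq 2$ with $q(\omega-1)^2 + \omega \equiv 0 \pmod p$. The twist knot with Seifert matrix $\left(\begin{smallmatrix} 1 & 1 \\ 0 & q \end{smallmatrix}\right)$ has Alexander module $\Lambda/(\Delta)$, where $\Delta = q(t-1)^2 + t$. Let $K$ be its $(p-1)$-twist spin \cite{Zee}. Twist spinning makes the $(p-1)$-st power of the meridian central, so
$$A(K) = \Lambda/(\Delta,\ t^{p-1}-1).$$
The polynomial $\Delta$ is primitive, has negative discriminant, and has leading coefficient $q \geq 2$. So none of its roots is a root of unity, and $A(K)$ is finite. It maps onto $\Lambda/\mm$, and hence $A(K)(\mm) \neq 0$.

For $j>2$, Artin-spin $K$ a further $j-2$ times. This preserves the group, and so the Alexander module. The connect-sums of $r$ copies of $K$, for $r = 1, 2, \ldots$, have modules $A(\mm)$ of distinct orders greater than $1$. A trivial link has a free Alexander module, so its $A(\mm)$ is zero.
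\end{proof}

Theorem \ref{nogo} applies to skein relations as well. A finite list of local linear relations among $2$-links only compares links that differ by one of finitely many local moves. An invariant satisfying the relations still satisfies them after it is multiplied by any function of $A(L)(\mm)$. So the relations never determine a non-zero value on the knots above from the values on trivial links.

\section{Double-point diagrams}\label{diagsec}

A {\bf diagram} of a $2$-knot is a representative $(p,h) : S^2 \to \Real^3 \times \Real$ with $p$ generic. The unordered pairs $\{x,y\}$ with $p(x) = p(y)$ and $x \neq y$, together with the branch points (Whitney umbrellas) of $p$, form a compact $1$-manifold. Its boundary is the set of branch points, and its components are the {\bf double curves}. Thus a double curve runs straight through triple points. We orient it so that the normal of the upper sheet, the normal of the lower sheet and its tangent form a positive basis. Each double arc then has an initial and a terminal branch point.

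We describe diagrams by movies of classical link diagrams. The double curves are traced out by the crossings. They end at Reidemeister I moves, turn around at Reidemeister II moves, and pass through Reidemeister III moves.

The proof of Theorem \ref{shadow} has two steps. We first cut every closed double curve into arcs, and then join all the arcs end to end.

\begin{lem}\label{fhlem}
Every classical knot diagram is the first frame of a movie of Reidemeister moves in which each double curve contains a branch point.
\end{lem}

\begin{proof}
Draw the diagram as a long knot crossing a rectangle from left to right, closed by an outside arc that never moves. Let $c$ be the first crossing, and let $S$ be a short piece of the strand that crosses the initial segment at $c$.

The regions above and below the initial segment also border the final segment. So there is an arc $S'$, with the same endpoints as $S$, whose interior runs through these two regions and meets the diagram at just one point $c'$ of the final segment. The curve $S \cup S'$ bounds a disc $Q$ containing the part of the diagram between $c$ and $c'$. Move $S$ to $S'$ across $Q$. Do this above the rest of the knot if $S$ is the overstrand at $c$, and below it otherwise. This is one step of the Fox--Hatcher motion.

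The moving arc passes each interior point of $Q$ once. The stationary part of the diagram in $Q$ consists of two arcs. One runs from $c$ to an endpoint of $S$, and the other runs from the second endpoint of $S$ to $c'$. The crossings on the moving arc therefore trace out two double curves, parametrized by these two arcs. When the corners at the endpoints of $S$ are rounded, each of the two curves ends there in a Reidemeister I move. Thus $c$ is joined to a branch point, $c'$ is joined to a branch point, and all other crossings persist.

This step moves the first passage through a crossing to the end of the knot. So after finitely many steps, every original crossing has been joined to a branch point. Every crossing created along the way begins at a branch point.
\end{proof}

\begin{lem}\label{arclem}
Every $2$-knot has a diagram with no closed double curves.
\end{lem}

\begin{proof}
We use the normal form of Kawauchi, Shibuya and Suzuki \cite{KSS}. It says that every $2$-knot has a movie of the following kind. A trivial link is born, and is fused by bands into a knot. The knot undergoes an isotopy. It is then split by bands into a trivial link, which dies. The isotopy class does not depend on the trivial discs that cap off the two links \cite{KSS}, so we may take both links to have diagrams without crossings.

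In the bottom part of the movie, grow each band as a thin finger from one of its ends, and finish with a saddle at a place with no crossings. The tip of the finger creates crossings by Reidemeister I and II moves, and no crossing is ever removed. So every double curve in the bottom part continues up to the first frame that is a knot. Treat the top part in the same way, with time reversed.

The middle part is a finite sequence of Reidemeister moves on a knot diagram. Mark a frame at its start, at its end, and between each two successive moves. Every double curve meets a marked frame. At each marked frame insert the movie of Lemma \ref{fhlem}, followed by its reverse. This does not change the isotopy class. Every double curve of the new movie meets an inserted part, and so contains a branch point.
\end{proof}

Near a branch point, a diagram is a movie of one arc in which a small curl is created or removed. The curl lies on the positive or the negative side of the oriented sheet. We call this the {\bf side} of the branch point. The sign of the crossing in the curl determines whether the double curve is oriented forward or backward in the movie. So the side and this orientation together determine the curl.

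\begin{lem}\label{joinlem}
Let $b$ be a terminal branch point and $b'$ an initial branch point, with the same side. There is an isotopy of the knot that removes $b$ and $b'$ and joins the double arcs at these ends. It makes no other change to the set of double curves.
\end{lem}

\begin{proof}
Choose a generic embedded path $\alpha$ in $S^2$ from $b$ to $b'$. It should leave $b$, and arrive at $b'$, on the side away from the double arc. Then $p(\alpha)$ is embedded, avoids the triple points and the other branch points, and crosses finitely many other sheets transversely.

Identify a thin neighbourhood of $p(\alpha)$, prolonged slightly past both ends, with $[0,1] \times D^2$. We do this so that the other sheets are slices $\{s\} \times D^2$, and a strip about $\alpha$ is a movie of one arc in $D^2$. In this movie a curl is removed at $b$, the arc stays embedded for a while, and a curl is created at $b'$. The two curls have the same side, and both double curves are oriented forward. So they are the same curl. Replace this movie by one in which the curl persists throughout.

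We check that this is an isotopy. Since the neighbourhood is thin, the heights of the strip are separated from those of the other sheets. Since the curls agree, a vertical isotopy makes the height strictly monotone along the arc in every frame, always in the same direction. With these heights fixed, the linear interpolation between the two movies is an isotopy.

The two double arcs are now joined. In each slice $\{s\} \times D^2$ belonging to another sheet, an embedded piece of double curve has been replaced by a curled piece with the same ends. So the other double curves are connected as before.
\end{proof}

\begin{lem}\label{auxlem}
By an isotopy we can add to any diagram one new double arc whose two branch points have opposite sides. The side of its initial point can be prescribed.
\end{lem}

\begin{proof}
Regard a small regular piece of the diagram as the constant movie of a straight arc, and replace it by the following movie. Bend the arc into a Z, and push the middle strand across the first strand by a Reidemeister II move. The inner crossing bounds a curl, which we remove. The outer crossing then bounds a curl, which we also remove. The two crossings trace out one double arc. The rotation number of the plane curve is the same before and after, so the two curls lie on opposite sides.

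Use a height function that is strictly monotone along the arc. As in Lemma \ref{joinlem}, linear interpolation is an isotopy back to the original knot. Using decreasing heights instead of increasing heights reverses the orientation of the new double arc, and does not change the sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
Take a diagram as in Lemma \ref{arclem}. By Lemma \ref{auxlem} we may assume it has at least one double arc. Arrange its double arcs in a cyclic order. Wherever the terminal point of one arc and the initial point of the next have different sides, use Lemma \ref{auxlem} to put a new arc between them in the cyclic order, with matching sides at both ends. Now apply Lemma \ref{joinlem} to each consecutive pair. The result is a diagram $(p,h)$ with no branch points and exactly one double curve.

Suppose that $(p,h')$ is also an embedding. The function
$$\{x,y\} \longmapsto \big(h(x)-h(y)\big)\big(h'(x)-h'(y)\big)$$
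is nowhere zero on the double curve, so it has constant sign. Since $p$ is an immersion, the linear path from $h'$ to $h$, or to $-h$, is an isotopy.
\end{proof}

\section{The remaining cases}

Theorem \ref{nogo} holds in all dimensions $j \geq 2$. The proof of Theorem \ref{mainthm} uses $j=2$ only in Proposition \ref{typezero}. For $j \geq 3$ the same proof gives the same formula, with the $v_r$ now being invariants unchanged by crossing changes. In those dimensions one could also let handles of higher index cross each other, and we have not treated such moves.

Invariants that count configurations of points on the knot fit into this theory. The resolutions of $k+1$ nodes can be parametrized so that they differ only on $k+1$ disjoint annuli in $S^2$. Any $k$ points miss one of the annuli, so a count of $k$-tuples has type $\leq k$. This applies to the quadrisecant count of \cite{Bud} for long knots, with $k=4$. We do not address the conjectures on that invariant made in \cite{Bud}.

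Theorem \ref{mainthm} reduces the finite-type theory to $0$-cobordism, which we have not classified. Theorems \ref{nogo} and \ref{shadow} leave open two ways in which an unknotting operation might still exist. Theorem \ref{shadow} concerns a badly chosen diagram, and one could instead choose the diagram well.

\begin{quest}
Can every $2$-knot be unknotted by a sequence of isotopies and of Giller's crossing changes along double curves?
\end{quest}

Theorem \ref{nogo} requires the intermediate stages to be links of spheres. With no bound on the genus, adding and removing tubes is enough to unknot every $2$-knot.

\begin{quest}
Is there a finite set of local moves that unknots every $2$-knot through surfaces of uniformly bounded genus?
\end{quest}

\end{document}
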